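\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Contact Points at the Boundary of Root Sets of Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The set $\M_M$ of roots of power series with coefficients in $\{0,\pm1,\dots,\pm M\}$ and constant coefficient $1$ is the connectedness locus of a family of self-similar sets. We study how the pieces of these sets meet at nonreal boundary parameters. For $M=1$, Calegari and Walker conjectured that only two external rays land on the intersection of the two pieces. We disprove this: for an explicit sequence of algebraic boundary parameters, infinitely many points of the intersection lie on the outer boundary. We then show that at every nonreal boundary parameter such rays form a null set, the Calegari--Walker partition of the circle is unique, and the circle dynamics decides whether there are cut points. Finally we prove, for every $M$, that $\pm i/\sqrt{M+1}$ are the only nonreal boundary points of maximal modulus, which answers a question of Kewarth.
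\end{abstract}

\maketitle

\section{Introduction}

For an integer $M\geqslant1$ put $T_M=\{0,1,\dots,M\}$ and $E_M=T_M-T_M$. Call a power series \emph{admissible} if its coefficients lie in $E_M$ and its constant coefficient is $1$. Let $\M_M$ be the set of roots of admissible series in the open unit disk. Its boundary is always taken relative to the disk.

The set $\M_M$ consists of the parameters $\lambda$ for which the attractor
\[
A=A_\lambda=\Big\{\sum_{j=0}^\infty b_j\lambda^j \;\Big|\; b_j\in T_M\Big\}
\]
of the maps $z\mapsto\lambda z+s$, $s\in T_M$, is connected. Write $A[s]=s+\lambda A$, and define the set of \emph{contact points}:
\[
C=C_\lambda=\bigcup_{s\neq s'}A[s]\cap A[s'].
\]

The locus $\M_1$ was introduced in \cite{BH} as an analogue of the Mandelbrot set. For its topology see \cite{Bo}, \cite{Ba}, \cite{SX}, \cite{So}, \cite{CKW}, and for general $M$ see \cite{Es1}, \cite{Es2}, \cite{Ke}. Kewarth \cite{Ke} recently proved that the open set condition holds at every nonreal point of $\partial\M_M$. So at these parameters the pieces $A[s]$ overlap very little in the sense of measure. This paper is about the way they meet in the plane.

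This question is basic to the theory of external angles and laminations developed for $\partial\M_1$ by Calegari and Walker \cite{CW2}. Let $K=K_\lambda$ be the union of $A$ with its bounded complementary components. The Riemann map $u:\{|z|>1\}\to\C\setminus K$ extends continuously to the unit circle $S^1$. For $M=1$ put:
\[
\Theta_s=\{t\in S^1\mid u(t)\in A[s]\},\quad s=0,1.
\]
The central symmetry of $A$ gives $\Theta_1=-\Theta_0$. For $\lambda\in\partial\M_1$, it is shown in \cite{CW2} that there are opposite closed half circles $J_0\subseteq\Theta_0$ and $J_1\subseteq\Theta_1$. The external angle and the lamination of $\lambda$ are built from this partition.

Conjecture A of \cite{CW2} asserts that $\Theta_0=J_0$ for every nonreal $\lambda\in\partial\M_1$. (Our $\Theta_0$ and $J_0$ are their $D_f$ and $J_f$.) In particular, at most two contact points would lie on $\partial K$. The strongest results of that paper are conditional on the conjecture, and its authors report that it holds, in a numerical sense, on more than $99\%$ of the boundary. Our first result is that it is false. Let $\lambda_*\approx0.63601+0.10692i$ be the indicated root of $2z^4-2z+1$.

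\begin{theorem}
\label{counterthm}
Let $M=1$. For every sufficiently large $N$ the polynomial
\[
1-z-z^2-2z^3+2z^4+2z^5+2z^6-z^N
\]
has a nonreal root $\lambda_N\in\partial\M_1$ for which infinitely many contact points lie on $\partial K_{\lambda_N}$. These roots converge to $\lambda_*$.
\end{theorem}

On the other hand, the conjecture can only fail on a null set of angles:

\begin{theorem}
\label{nullthm}
For every $M\geqslant1$ and every $\lambda\in\partial\M_M\setminus\R$, the set $u^{-1}(C_\lambda)\subseteq S^1$ has length zero. In particular, for $M=1$ the half circles $J_0,J_1$ are unique, and $\Theta_s\setminus J_s$ has length zero.
\end{theorem}

Uniqueness of the partition is the weaker form in which the conjecture is first phrased in \cite{CW2}.

A main use of the conjecture is to decide from the dynamics on the circle whether $K$ has a cut point. This too is possible without it. The inverse similarities induce maps $H_s:J_s\to S^1$ with $u(t)=s+\lambda u(H_s(t))$, see \cite[Section 3]{CW2}. An \emph{itinerary} of $t\in S^1$ is a sequence $(s_j)$ for which there are points $t_j\in J_{s_j}$ with $t_0=t$ and $t_{j+1}=H_{s_j}(t_j)$.

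\begin{theorem}
\label{cutthm}
Let $M=1$ and $\lambda\in\partial\M_1\setminus\R$. Then $K_\lambda$ has a cut point if and only if two distinct points of $S^1$ have a common itinerary.
\end{theorem}

We do not reprove here the finer conditional results of \cite{CW2}, such as the description of all cut points by a directed graph.

Our last result concerns contacts of the opposite extreme. Every boundary point satisfies $|\lambda|\leqslant1/\sqrt{M+1}$, and at a nonreal boundary point with equality the attractor has positive area and is tiled by its pieces. This happens at $\pm i/\sqrt{M+1}$, where $A$ is a rectangle. Calegari and Walker \cite{CW2} showed that there are no other such points when $M=1$. The case of general $M$ is left open in \cite[Section 2]{Ke}. Espigul\'e \cite{Es2} excluded those points of the circle for which $1/\lambda$ is a quadratic integer with trace between $1$ and $M-1$ in absolute value. We settle the problem for all $M$.

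\begin{theorem}
\label{circlethm}
Let $M\geqslant1$ and $\lambda\in\partial\M_M\setminus\R$. Then either $\lambda=\pm i/\sqrt{M+1}$ or $|\lambda|<1/\sqrt{M+1}$. In the second case $\dim_HA_\lambda<2$.
\end{theorem}

Sections 3 and 4 prove theorem~\ref{counterthm}. They use a few numerical inequalities, all of which can be checked by hand. The other three theorems rest on the separation estimate of \cite{Ke}.

\section{Preliminaries}

For a finite word or infinite sequence $b=b_0b_1\dots$ we write $b(z)=\sum b_jz^j$, and $b|_k$ for its first $k$ digits. An \emph{address} of $x\in A$ is a sequence $b$ in $T_M$ with $b(\lambda)=x$. If $w$ is a word of length $k$ then $A[w]=w(\lambda)+\lambda^kA$ is a \emph{piece} of depth $k$. We put $\Delta=\diam A$ and $\langle z,z'\rangle=\Re(z\overline{z'})$, and we write $m$ for area.

When $A$ is connected it is locally connected, hence arcwise connected \cite{Ha}. This gives the continuous extension of $u$, with $u(S^1)=\partial K\subseteq A$. A point is a cut point of $K$ exactly when it has at least two preimages in $S^1$; see \cite[Chapter 2]{Po} and \cite[Section 3]{CW2}.

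We use the following facts from \cite{Ke}. In order, they come from lemma 2.1, lemma 4.2, theorem 4.4 together with lemma 5.1, lemma 5.1, and theorem 1.2 of that paper.

\begin{lemma}
\label{knownlemma}
Let $\lambda\in\partial\M_M\setminus\R$. There are $\kappa,c>0$ such that:
\begin{enumerate}
\item $|\lambda|\leqslant1/\sqrt{M+1}$,
\item $|F'(\lambda)|\geqslant\kappa$ for every admissible $F$ with $F(\lambda)=0$,
\item $|w(\lambda)-w'(\lambda)|\geqslant c|\lambda|^k$ for distinct words $w,w'$ of length $k$,
\item $A[s]\cap A[s']=\emptyset$ if $|s-s'|\geqslant2$,
\item the open set condition holds, and $A$ has positive finite Hausdorff measure in dimension $\log(M+1)/\log(1/|\lambda|)$.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{boundedlemma}
Let $\lambda\in\partial\M_M\setminus\R$. There is an integer $n_0$ such that, for every $k$, any translate of $\lambda^kA$ meets at most $n_0$ pieces of depth $k$. In particular every point has at most $n_0$ addresses.
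\end{lemma}

\begin{proof}
If $A[w]$ meets $y+\lambda^kA$ then $|w(\lambda)-y|\leqslant\Delta|\lambda|^k$. These points $w(\lambda)$ are $c|\lambda|^k$ apart, so there are at most $(1+2\Delta/c)^2$ of them.
\end{proof}

\section{A Sequence of Boundary Parameters}

In this section and the next we take $M=1$. Define:
\[
F_*(z)=1-z-z^2-z^3+\sum_{j\geqslant4}z^j=\frac{1-2z+2z^4}{1-z},\qquad F_N(z)=F_*(z)-\frac{z^N}{1-z^3}.
\]
For $N\geqslant4$ the series $F_N$ is admissible, and $(1-z^3)F_N(z)$ is the polynomial of theorem~\ref{counterthm}. By Hurwitz's theorem it has roots $\lambda_N\to\lambda_*$. We show that for large $N$ the root $\lambda_N$ is a boundary point and no other admissible series vanishes there. The parameter $\lambda_*$ is a landmark point in the sense of \cite{So}, and our passage from the dynamical plane to the parameter plane follows \cite{So} and \cite{CKW}.

At $0.63601+0.106924i$ the polynomial $2z^4-2z+1$ has modulus less than $10^{-6}$ and its derivative has modulus greater than $1$. So $\lambda_*$ is within $4\cdot10^{-6}$ of this point. Up to errors below $10^{-4}$:
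\begin{gather*}
|\lambda_*|=0.6449,\quad\arg\lambda_*=0.1666,\quad\lambda_*^2=0.3931+0.1360i,\\
\lambda_*^3=0.2355+0.1285i,\quad\lambda_*^6=0.0389+0.0605i.
\end{gather*}
The finitely many numerical estimates below hold strictly at $\lambda_*$, and hence at all nearby parameters.

Let $G_\mu$ be the set of values $d(\mu)$ of sequences $d$ in $\{0,1,2\}$. We call $d$ an \emph{expansion} of $d(\mu)$.

\begin{lemma}
\label{Glemma}
For all $\mu$ near $\lambda_*$:
\begin{enumerate}
\item every $g\in G_\mu$ has $\Im g>-0.002$, and every expansion $d$ of $g$ has $d_0<\Re g+0.1$,
\item the admissible series vanishing at $\mu$ are exactly the series $F_*(z)-z^4d(z)$, where $d$ is an expansion of $\mu^{-4}F_*(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Im\mu^j\geqslant0$ for $0\leqslant j\leqslant18$ and $\Re\mu^j\geqslant0$ for $0\leqslant j\leqslant9$. Thus (1) follows from:
\[
\frac{2|\mu|^{19}}{1-|\mu|}<0.002,\qquad\frac{2|\mu|^{10}}{1-|\mu|}<0.1.
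\]
The admissible series are the series $F_*(z)+h_1z+h_2z^2+h_3z^3-z^4d(z)$ with $h_j,d_j\in\{0,1,2\}$. Such a series vanishes at $\mu$ exactly when:
\[
d(\mu)=\mu^{-4}F_*(\mu)+h_1\mu^{-3}+h_2\mu^{-2}+h_3\mu^{-1}.
\]
Each of $\mu^{-1},\mu^{-2},\mu^{-3}$ has imaginary part below $-0.25$, while $|\mu^{-4}F_*(\mu)|<0.2$ near $\lambda_*$. So (1) forces $h_1=h_2=h_3=0$.
\end{proof}

From now on $N$ is large, $\lambda=\lambda_N$ and $G=G_\lambda$. We measure angles relative to the logarithmic spiral through the powers of $\lambda$. Put:
\[
\tau=\frac{\arg\lambda}{\log(1/|\lambda|)}\approx0.380,\qquad\chi(z)=\arg z+\tau\log|z|\pmod{2\pi}.
\]
Then $\chi(zz')=\chi(z)+\chi(z')$ and $\chi(\lambda)=0$. Consider the spiral sector:
\[
\Sigma=\{z\mid0<|z|\leqslant1,\ \chi(z)\in[-2.1,-0.1]\}.
\]

\begin{lemma}
\label{sectorlemma}
Let $z\in\Sigma$. Then:
\begin{enumerate}
\item $z\notin G$,
\item $\Im z<0.11$,
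\item if $|z|\leqslant0.4$ then $2\lambda+z\notin\lambda G$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g\in G$ and $|g|<0.9$ then its first digit is $0$, so $g/\lambda\in G$. Hence if $z\in G$, there is $g\in G$ with $\chi(g)=\chi(z)$ and $0.9\leqslant|g|<1.4$. Then $\arg g=\chi(z)-\tau\log|g|$ lies in $[-2.3,-0.05]$. This gives $\Im g<-0.04$, contradicting lemma~\ref{Glemma}.

For (2), write $z=te^{i\vartheta}$ with $-2.1\leqslant\vartheta\leqslant\tau\log(1/t)-0.1$. Since $\sin\vartheta\leqslant\max(0,\vartheta)$ we get:
\[
\Im z\leqslant\max_{0<t\leqslant1}t\big(\tau\log(1/t)-0.1\big)=\tau e^{-1-0.1/\tau}<0.11.
\]

For (3), suppose $2\lambda+z=\lambda(d_0+\lambda g)$ with $d_0\in\{0,1,2\}$ and $g\in G$. Then $g=(2-d_0)/\lambda+z/\lambda^2$, and $z/\lambda^2\in\Sigma$ because $|\lambda|^2>0.4$. The case $d_0=2$ contradicts (1). Otherwise (2) gives $\Im g<-0.25+0.11$, contradicting lemma~\ref{Glemma}.
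\end{proof}

\begin{lemma}
\label{ylemma}
The point $y=1/(1-\lambda^3)$ has the unique expansion $(100)^\infty$, and $y\in\partial G$.
\end{lemma}

\begin{proof}
Using $F_*(\lambda)=\lambda^Ny$ we find:
\[
\delta:=y-2\lambda=\frac{1-2\lambda+2\lambda^4}{1-\lambda^3}=\lambda^N(1-\lambda)y^2.
\]
Thus $\delta\neq0$, and $\delta\to0$ as $N\to\infty$. We may assume $|\delta|<0.05$, and up to errors below $10^{-3}$:
\[
y=1.272+0.214i,\quad\lambda y=0.786+0.272i,\quad\lambda^2y=0.471+0.257i.
\]
Moreover $\chi(\delta)=\chi\big((1-\lambda)(y/\lambda)^2\big)$. The number $(1-\lambda)(y/\lambda)^2$ tends to $4(1-\lambda_*)$, whose argument is $-0.2857$ and whose modulus is $1.5175$. Therefore:
\begin{equation}
\label{chidelta}
-0.13<\chi(\delta)<-0.125.
\end{equation}

In particular $\delta\in\Sigma$, so by lemma~\ref{sectorlemma}(3) no expansion of $y$ begins with $0$. None begins with $2$, as $\Re y<1.9$. So the first digit is $1$, and the remaining digits expand $(y-1)/\lambda=\lambda^2y$. Both $\lambda^2y$ and $\lambda y$ have real part below $0.9$. Hence the next two digits are $0$, and the rest expand $y$ again. This proves uniqueness.

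We claim next that:
\begin{equation}
\label{chirange}
\chi(1-i\lambda^{3l})\in[-1.91,\,0.025]\quad\text{for all }l\in\mathbb{Z}.
\end{equation}
For $l=0,1,2$ the values are $-0.654$, $-0.152$ and $-0.014$ to three places. For $|t|<1$ we have $\chi(1+t)=\Im\big((1+i\tau)\log(1+t)\big)$, which is at most $1.07\log\frac1{1-|t|}$ in absolute value. This bound is below $0.025$ when $|t|\leqslant|\lambda|^9$, which covers $l\geqslant3$. It is below $0.335$ when $|t|\leqslant|\lambda|^3$. That covers $l\leqslant-1$, since $\chi(1-i\lambda^{3l})=-\pi/2+\chi(1+i\lambda^{-3l})$.

For $j\in\mathbb{Z}$ let $y_j$ be $y$, $\lambda^2y$ or $\lambda y$ according as $j\equiv0$, $1$ or $2\pmod3$. Put:
\[
\xi_j=-i\delta\lambda^{-j},\qquad g_j=y_j+\xi_j.
\]
Suppose $g_j\in G$ and $|\xi_j|<0.35$. We show that $g_{j+1}\in G$. Since $i\xi_j\in\Sigma$ we have $\Re\xi_j=\Im(i\xi_j)<0.11$. If $j\not\equiv0$ then $\Re g_j<0.9$, so the first digit of $g_j$ is $0$ and $g_{j+1}=g_j/\lambda\in G$. If $j\equiv0$ then $\Re g_j<1.9$, so the first digit is not $2$. In this case $g_j=2\lambda+\delta(1-i\lambda^{-j})$. The last term has modulus below $0.4$, and it lies in $\Sigma$ by \eqref{chidelta} and \eqref{chirange}. By lemma~\ref{sectorlemma}(3) the first digit is not $0$. So it is $1$, and $g_{j+1}=(g_j-1)/\lambda\in G$.

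Consequently, if $g_{-3k}\in G$ for some $k\geqslant0$, then $g_j\in G$ for some $j$ with $0.35\leqslant|\xi_j|<0.55$. For this $j$:
\[
\arg\xi_j=\chi(\delta)-\frac\pi2-\tau\log|\xi_j|\in(-1.5,-1.25).
\]
Thus $\Im g_j<0.28-0.33$, contradicting lemma~\ref{Glemma}. So the points $g_{-3k}$ lie outside $G$, and they converge to $y$.
\end{proof}

\begin{proposition}
\label{boundaryprop}
For all large $N$, the only admissible series vanishing at $\lambda_N$ is $F_N$, and $\lambda_N\in\partial\M_1$.
\end{proposition}

\begin{proof}
We have $\lambda^{-4}F_*(\lambda)=\lambda^{N-4}y$. Since $|\lambda^jy|<0.9$ for $j\geqslant1$, the only expansion of this point is $0^{N-4}(100)^\infty$. The first claim now follows from lemma~\ref{Glemma}(2).

Fix $N$ and write $y(\mu)=1/(1-\mu^3)$. The space of digit sequences is compact, so uniqueness of these expansions gives $\rho>0$ with the following property. If $|\mu-\lambda|<\rho$ and $|\xi|<\rho$, then in $G_\mu$ every expansion of $\mu^{N-4}(y(\mu)+\xi)$ begins with $0^{N-4}$, and every expansion of $y(\mu)+\xi$ begins with $100$. Hence:
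\begin{equation}
\label{pullback}
\begin{aligned}
\mu^{N-4}(y(\mu)+\xi)\in G_\mu&\implies y(\mu)+\xi\in G_\mu,\\
y(\mu)+\xi\in G_\mu&\implies y(\mu)+\mu^{-3}\xi\in G_\mu.
\end{aligned}
\end{equation}

By lemma~\ref{ylemma} we can choose $\zeta$ with $|\zeta|<\rho$ and $y+\zeta\notin G$. By Hurwitz's theorem there are $\mu_k\to\lambda$ with $F_N(\mu_k)=\zeta\mu_k^{N+3k}$, that is:
\[
\mu_k^{-4}F_*(\mu_k)=\mu_k^{N-4}\big(y(\mu_k)+\zeta\mu_k^{3k}\big).
\]
If $\mu_k\in\M_1$ and $k$ is large, then lemma~\ref{Glemma}(2) and repeated use of \eqref{pullback} give $y(\mu_k)+\zeta\in G_{\mu_k}$. If this happened for infinitely many $k$ we would get $y+\zeta\in G$ in the limit. So $\mu_k\notin\M_1$ for all large $k$, and $\lambda\in\partial\M_1$.
\end{proof}

\section{Contact Points on the Outer Boundary}

Fix $N\geqslant8$ as in proposition~\ref{boundaryprop} and let $\lambda=\lambda_N$. We say that a binary sequence has \emph{type} $0$ or \emph{type} $1$ if it has, respectively, the form
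\[
0111\,0^{N-4}\,(*00)^\infty\qquad\text{or}\qquad1000\,1^{N-4}\,(*11)^\infty,
\]
where each star is an arbitrary digit. Two binary sequences have difference $F_N$ exactly when the first has type $1$, the second has type $0$, and their stars agree. So proposition~\ref{boundaryprop} gives the following rule.
\begin{itemize}
\item[($\dagger$)] If two addresses of one point first differ at index $j$, then each of them, read from index $j$ on, has the type given by its digit at $j$.
\end{itemize}
The contact points are thus indexed by the sequences $\omega$ of stars:
\[
x(\omega)=\lambda+\lambda^2+\lambda^3+\lambda^N\sum_{l\geqslant0}\omega_l\lambda^{3l}.
\]
The symmetry $\iota(z)=1/(1-\lambda)-z$ of $A$ exchanges the digits $0$ and $1$, both in addresses and in $\omega$.

We first show that the contact points $x_n=x(0^n1^\infty)$, $n\geqslant0$, are cut points of $A[0]$. As in \cite{BK}, this can be read from the identifications between addresses. The point $x_n$ has the address:
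\[
b^n=0111\,0^{N+3n-4}\,(100)^\infty.
\]
Let $Z_n=\{N+3n+3l\mid l\geqslant0\}$. For $j\geqslant1$ let $S^n_j$ be the piece of depth $j+1$ whose word agrees with $b^n$ before index $j$ and differs from it at $j$. These pieces shrink to $x_n$, and together with $x_n$ they make up $A[0]$.

\begin{lemma}
\label{chainlemma}
No piece $S^n_j$ contains $x_n$. If $1\leqslant j<j'$ and $S^n_j$ meets $S^n_{j'}$, then either $j,j'\notin Z_n$, or $j\in Z_n$ and $j'=j+3$.
\end{lemma}

\begin{proof}
Suppose a point of $S^n_j$ has an address $a$ which agrees with $b^n$ up to and including index $j$. By ($\dagger$) we know how $a$ continues from index $j$. The table shows that $a\neq b^n$, and gives the first index at which they differ.
\[
\begin{array}{l|l|l|l}
j & b^n\text{ from index }j & a\text{ from index }j & \text{first difference}\\ \hline
j\in Z_n & 1001 & 1000 & j+3\\
j=1,2 & 11 & 10 & j+1\\
j=3 & 10000 & 10001 & 7\\
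\text{all other }j & 00\text{ or }010 & 011 & j+1\text{ or }j+2
\end{array}
\]
In the last three rows the first difference is at $2$, at $3$, or at an index where $b^n$ has the digit $0$. So it is not in $Z_n$.
\end{proof}

Define the compact sets:
\[
B_n=\{x_n\}\cup\bigcup_{j\in Z_n}S^n_j,\qquad R_n=\{x_n\}\cup\bigcup_{j\geqslant1,\ j\notin Z_n}S^n_j.
\]
Their union is $A[0]$, and by the lemma their intersection is $\{x_n\}$. Since $A[0]$ is connected, both are connected. Looking at the type $0$ address of $x(\omega)$, we see that $x(\omega)\in B_n$ if $\omega$ begins with $0^n$, and that $x(\omega)\in R_n$ otherwise.

\begin{proof}[Proof of theorem~\ref{counterthm}]
The contact points $\iota(x_n)$ are distinct. So by proposition~\ref{boundaryprop} it suffices to show that $\iota(x_n)\in\partial K$ for each $n\geqslant1$.

Put $j=N+3(n-1)$ and $U=S^0_N\cup S^0_{N+3}\cup\dots\cup S^0_j$. Let $V$ be the union of $\{x_0\}$ and all the other pieces $S^0_k$. Then $U$ and $V$ are compact and $A[0]=U\cup V$. By lemma~\ref{chainlemma} and ($\dagger$):
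\[
U\cap V=S^0_j\cap S^0_{j+3}\subseteq Y:=A[\,b^0|_j\,10001\,].
\]
The piece $Y$ lies in $S^0_{j+3}$, so it misses $R_0$. It also misses $A[1]$, because its word has the digit $1$ at index $j+4$, where every type $0$ sequence has $0$.

If $\omega$ begins with $1^n$ then $x(\omega)\in V\cap\iota(B_n)$. Otherwise $x(\omega)\in U\cap\iota(R_n)$. So the compact sets
\[
X_0=V\cup\iota(B_n),\qquad X_1=U\cup\iota(R_n)
\]
cover $A$, and every point of $X_0\cap X_1$, whether or not it is a contact point, lies in $U\cap V$ or in $\iota(B_n\cap R_n)$. Hence:
\[
X_0\cap X_1\subseteq Y\cup\{\iota(x_n)\}.
\]

Let $p$ be a point of $A$ with least real part and let $q=\iota(p)$. Both lie on $\partial K$, say $p=u(t_p)$ and $q=u(t_q)$. Since $\Re\lambda>0$ we have $p\in A[00]$, and this piece is contained in $V$, $R_0$ and $R_n$. Thus $p\in X_0$, $q\in X_1$, and neither point is in $Y$. Also $t_p\neq t_q$. The image under $u$ of each of the two arcs from $t_p$ to $t_q$ is connected, so it meets $X_0\cap X_1$.

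Suppose that $\iota(x_n)\notin\partial K$. Then there are points $t_1$ and $t_2$, one inside each of these arcs, with $u(t_1),u(t_2)\in Y$. Join $u(t_1)$ to $u(t_2)$ by a possibly degenerate arc in $Y$, and add $\infty$ and the two rays $\{u(rt_k)\mid r>1\}$. This gives a Jordan curve in the sphere. The rays at $t_p$ and $t_q$ miss the curve. They lie on different sides of it, since near $\infty$ they alternate with the rays at $t_1$ and $t_2$. So the curve separates $p$ from $q$. But $R_0\cup A[1]$ is connected, contains $p$ and $q$, and misses the curve. This contradiction shows that $\iota(x_n)\in\partial K$.
\end{proof}

\section{Nearest Points}

We return to general $M$. Throughout this section $\lambda\in\partial\M_M\setminus\R$ and $\lambda\neq\pm i/\sqrt{M+1}$. If some positive power of $\lambda$ is real, let $q\geqslant2$ be the least such exponent. Lemma~\ref{knownlemma}(1) and our assumption on $\lambda$ give:
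\begin{equation}
\label{thinface}
(M+1)|\lambda|^q<1.
\end{equation}

It is well known that the digits of an extreme point of $A$ are governed by the signs of $\langle\lambda^j,\nu\rangle$, where $\nu$ is an outer normal; see \cite{CW1}. We use a version of this for points touched by a disk. For later use we state it for finite unions of translates of $A$.

Call a nonempty finite set $V\subseteq\C$ \emph{separated} if
\[
|v+w(\lambda)-v'-w'(\lambda)|\geqslant c|\lambda|^k
\]
whenever $v,v'\in V$, the words $w,w'$ have length $k\geqslant0$, and $(v,w)\neq(v',w')$. Here $c$ is the constant of lemma~\ref{knownlemma}, so $\{0\}$ is separated.

\begin{lemma}
\label{nearestlemma}
Let $V$ be separated and let $X=A+V$. For almost every $z\notin X$, each point of $X$ nearest to $z$ has only one representation $v+b(\lambda)$ with $v\in V$ and $b$ a sequence in $T_M$.
\end{lemma}

\begin{proof}
Let $x=v+b(\lambda)$ be nearest to $z$, and write $z-x=r\nu$ with $r>0$ and $|\nu|=1$. Then:
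\begin{equation}
\label{disk}
\langle y-x,\nu\rangle\leqslant\frac{|y-x|^2}{2r}\quad\text{for all }y\in X.
\end{equation}
Let $I=\{j\geqslant0\mid|\langle\lambda^j,\nu\rangle|\leqslant|\lambda|^{2j}/(2r)\}$. Changing $b_j$ by $\pm1$ moves $x$ by $\pm\lambda^j$. So for $j\notin I$, \eqref{disk} forces $b_j=M$ if $\langle\lambda^j,\nu\rangle>0$ and $b_j=0$ otherwise.

Suppose $x$ has a second representation $v'+b'(\lambda)$. Then $b_j=b'_j$ for $j\notin I$. As $V$ is separated, for all large $k$ we have:
\[
c|\lambda|^k\leqslant\Big|\sum_{j\geqslant k}(b_j-b'_j)\lambda^j\Big|.
\]
Hence $I$ is infinite and has bounded gaps. So for some $l\geqslant1$ there are infinitely many $j$ with $j,j+l\in I$. Along $I$ the unit vectors $\lambda^j/|\lambda|^j$ approach $\{i\nu,-i\nu\}$. It follows that $\lambda^l$ is real, and $q$ is defined.

These unit vectors therefore take finitely many values. Thus $\nu$ is orthogonal to $\lambda^{j_0}$ for some $0\leqslant j_0<q$, which leaves finitely many choices for $\nu$, and all large $j\in I$ are congruent to $j_0$ modulo $q$. For each such $\nu$, the digits of $x$ outside this residue class are prescribed with finitely many exceptions. So $x$ lies in one of countably many translates of:
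\[
\lambda^{j_0}\Big\{\sum_{k\geqslant0}t_k\lambda^{qk}\;\Big|\;t_k\in T_M\Big\}.
\]
This set lies on a line orthogonal to $\nu$, and it has length zero by \eqref{thinface}. Since $z\in x+\R\nu$, the point $z$ belongs to a fixed set of zero area.
\end{proof}

Next we show that the normal can be turned to any direction.

\begin{proposition}
\label{turnprop}
Let $W$ be an open set meeting $\partial A$ and let $|\nu|=1$. Then there is $x\in W\cap A$ with a unique address such that $\langle y-x,\nu\rangle\leqslant0$ for all $y\in A$ near $x$.
\end{proposition}

\begin{proof}
No contact point lies on the boundary of the convex hull of $A$. Indeed, suppose that a contact point maximizes $\langle\cdot,\nu\rangle$ on $A$ for some unit vector $\nu$. Two of its addresses differ at index $0$, and they can only differ where $\langle\lambda^j,\nu\rangle=0$. So they differ only where $\lambda^j$ is real. As they have the same value, $q$ is defined and $1\leqslant M\sum_{k\geqslant1}|\lambda|^{qk}$. This contradicts \eqref{thinface}.

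Let $\eta>0$ be the distance from $C$ to the boundary of the convex hull. By rescaling, if two addresses of a point $x$ have longest common prefix $w$, of length $j$, then:
\begin{equation}
\label{depth}
\max_{y\in A[w]}\langle y-x,\nu\rangle\geqslant\eta|\lambda|^j\quad\text{for every unit vector }\nu.
\end{equation}

Call a pair $(x,\nu)$ \emph{good} if $x\in W\cap A$ has a unique address and \eqref{disk} holds for $X=A$ and some $r>0$. Applying lemma~\ref{nearestlemma} near a point of $W\cap\partial A$ gives one good pair.

Let $(x,\nu)$ be good, let $b$ be the address of $x$, and let $\nu'$ be a unit vector with $|\nu'-\nu|\leqslant\eta/(2\Delta)$. Let $x_k$ maximize $\langle\cdot,\nu'\rangle$ on $A[b|_k]$, and fix an address $b'$ of $x_k$ beginning with $b|_k$. Then:
\[
\langle x-x_k,\nu\rangle\leqslant\langle x-x_k,\nu-\nu'\rangle\leqslant\frac\eta2|\lambda|^k.
\]
So there is $j_0$, independent of $k$, such that for $j_0\leqslant j<k$ and $y\in A[b|_j]$:
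\[
\langle y-x_k,\nu\rangle\leqslant\frac{\Delta^2|\lambda|^{2j}}{2r}+\frac\eta2|\lambda|^k<\eta|\lambda|^j.
\]
By \eqref{depth}, no address of $x_k$ first differs from $b'$ at such an index $j$. Indices $j\geqslant k$ are excluded by \eqref{depth} applied with $\nu'$. Indices $j<j_0$ are excluded for large $k$, since $x_k\to x$ and $x$ lies in only one piece of depth $j_0$.

Thus for large $k$ the point $x_k$ lies in $W$ and has a unique address. Near $x_k$ the set $A$ then coincides with $A[b|_k]$, so $x_k$ satisfies the proposition for $\nu'$. In particular $(x_k,\nu')$ is good. The allowed step $\eta/(2\Delta)$ is fixed, so finitely many steps reach any direction.
\end{proof}

\section{Harmonic Measure and Cut Points}

A compactness argument makes lemma~\ref{nearestlemma} uniform over scales.

\begin{lemma}
\label{uniformlemma}
Let $\lambda\in\partial\M_M\setminus\R$ and $\lambda\neq\pm i/\sqrt{M+1}$. There is $\gamma>0$ such that, whenever $r=\dist(z,A)\in(0,1]$, some $z'\in B(z,r/2)$ has a nearest point $x\in A$ with $\dist(x,C)\geqslant\gamma r$.
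\end{lemma}

\begin{proof}
Suppose the statement fails for $\gamma=1/n$ at a point $z_n$, at distance $r_n$ from $A$. Choose $l_n\geqslant1$ with $|\lambda|^{l_n}<r_n\leqslant|\lambda|^{l_n-1}$. The map $y\mapsto(y-z_n)/\lambda^{l_n}$ sends the pieces of depth $l_n$ to translates $A+v$, whose union is at a distance between $1$ and $1/|\lambda|$ from the origin. Let $V_n$ be the set of those $v$ for which $A+v$ meets $B(0,4/|\lambda|)$.

The sets $V_n$ are uniformly bounded, and they are separated by lemma~\ref{knownlemma}(3). Along a subsequence they have constant cardinality and converge to a separated set $V$. The set $A+V$ is at distance at least $1$ from the origin.

Let $|z'|<1/2$. By assumption, a point of $A+V_n$ nearest to $z'$ is within $1/(n|\lambda|)$ of the image of a contact point. This image lies in $A+v$ for two distinct $v\in V_n$. In the limit, $z'$ has a nearest point in $A+V$ which lies in $A+v$ for two distinct $v\in V$. As this holds for every such $z'$, it contradicts lemma~\ref{nearestlemma}.
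\end{proof}

\begin{proof}[Proof of theorem~\ref{nullthm}]
If $\lambda=\pm i/\sqrt{M+1}$ then $A$ is a rectangle divided into $M+1$ rectangles placed side by side, and $u^{-1}(C)$ is finite. Otherwise take $\gamma<\min(1,\Delta/2)$ as in lemma~\ref{uniformlemma}.

Let $h(z)$ be the harmonic measure of $C\cap\partial K$ in the exterior of $K$, seen from $z$. Take $z\notin K$ with $r=\dist(z,A)\leqslant1$, and let $z'$ and $x$ be as in the lemma. Let $z''$ be the point of the segment $[x,z']$ at distance $\gamma r/4$ from $x$. The disk $B(x,\gamma r)$ misses $C$, and the continuum $A$ joins its centre to its boundary. So Beurling's projection theorem \cite[Chapter III]{GM} bounds $1-h(z'')$ below by a positive absolute constant.

Apply Harnack's inequality to $1-h$, first in $B(z',|z'-x|)$ and then in $B(z,r)$. This gives $h(z)\leqslant1-\epsilon$, where $\epsilon>0$ depends only on $\gamma$. But $h\circ u$ is the Poisson integral of the indicator function of $u^{-1}(C)$, so it has radial limit $1$ at almost every point of this set. Hence $u^{-1}(C)$ has length zero.

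For $M=1$, the sets $\Theta_0$ and $\Theta_1=-\Theta_0$ cover $S^1$ and meet in $u^{-1}(C)$. So each has length $\pi$, and contains only one closed half circle.
\end{proof}

\begin{proof}[Proof of theorem~\ref{cutthm}]
Every $t\in S^1$ has an itinerary, and each itinerary of $t$ is an address of $u(t)$. So two distinct points with a common itinerary have the same image, which is a cut point. For the converse it is enough to find a cut point with a unique address, since all its preimages then have this address as their itinerary.

Suppose first that $C$ is a single point. A Jordan curve in $A$ remains connected when this point is removed, so it lies in $A[0]$ or in $A[1]$. By induction it lies in pieces of every depth, which is impossible. Thus $A$ is a dendrite and $K=A$. It has uncountably many cut points, while only countably many points have more than one address.

Now suppose that $C$ has at least two points, and let $x$ be a cut point of $K$. Put $K_s=s+\lambda K$. If both sets $K_s\setminus\{x\}$ were connected then so would be their union, as they share a contact point. The set $K$ is obtained from $K_0\cup K_1$ by adding its bounded complementary components, so $K\setminus\{x\}$ would be connected too. Hence $x$ is a cut point of some $K_{s_0}$. Repeating this gives cut points $x_k$ of $K$ with:
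\[
x=s_0+s_1\lambda+\dots+s_{k-1}\lambda^{k-1}+\lambda^kx_k.
\]
By lemma~\ref{boundedlemma} the point $x$ has finitely many addresses. For large $k$ only one of them begins with $s_0\dots s_{k-1}$, and then $x_k$ has a unique address.
\end{proof}

\section{The Critical Circle}

Suppose that $\lambda\in\partial\M_M\setminus\R$ and $|\lambda|=1/\sqrt{M+1}$. By lemma~\ref{knownlemma}(5) we have $m(A)>0$, and so $A$ has nonempty interior \cite{Sc}. The areas of the pieces of a given depth add up to $m(A)$, so any two of them meet in a null set. Our plan is to show that, unless $A$ is a rectangle, every small change of $\lambda$ pushes one piece into another.

Define:
\[
\phi(v)=\frac{m(A\cap(A+v))}{m(A)},\qquad\beta=\frac1{4n_0}.
\]
The function $\phi$ is continuous and has compact support. Lemma~\ref{boundedlemma} and the pigeonhole principle give the following, for any word $w$ of length at most $k$, including the empty word.
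\begin{itemize}
\item[($\ddagger$)] If at least half of the area of $y+\lambda^kA$ lies in $A[w]$, then $w$ extends to a word $a$ of length $k$ with $\phi\big((y-a(\lambda))/\lambda^k\big)\geqslant2\beta$.
\end{itemize}

Let $D_\mu=A_\mu-A_\mu$, the set of values at $\mu$ of series with coefficients in $E_M$. We first show that an overlap of definite area survives perturbation. The proof uses a recurrent compact set, in the sense of \cite{MY}.

\begin{lemma}
\label{stablelemma}
For all $\mu$ near $\lambda$ we have $\{\phi\geqslant\beta\}\subseteq D_\mu$.
\end{lemma}

\begin{proof}
Let $\phi(v)\geqslant\beta$. Then $A+v$ contains a Lebesgue density point $v+b(\lambda)$ of $A$. For some $k\geqslant1$, at least half of $v+A[b|_k]$ lies in $A$. By ($\ddagger$) there is a polynomial $Q$ of degree less than $k$, with coefficients in $E_M$, such that $\phi\big((v-Q(\lambda))/\lambda^k\big)\geqslant2\beta$. The same expression is at least $\beta$ for all pairs near $(v,\lambda)$.

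By compactness there is a neighbourhood of $\lambda$ such that, for $\mu$ in it, every $v\in\{\phi\geqslant\beta\}$ can be written as $Q(\mu)+\mu^kv_1$ with $Q$ and $k$ of this kind and $v_1\in\{\phi\geqslant\beta\}$. Iterating gives $v\in D_\mu$.
\end{proof}

\begin{lemma}
\label{interfacelemma}
Suppose $\lambda\neq\pm i/\sqrt{M+1}$. For every $L\geqslant1$ there are words $w,w'$ of length $L$ with $|w_0-w'_0|=1$, and an open disk $W\subseteq A[w]\cup A[w']$ which meets $\partial A[w]$.
\end{lemma}

\begin{proof}
Take an open disk in $A$ and a piece of greatest depth containing it. Rescaling that piece gives a disk $W\subseteq A$ which lies in no piece of depth one. So $W$ contains a boundary point of some $A[s]$. This point also lies in another piece $A[s']$. By lemma~\ref{knownlemma}(4) we have $|s-s'|=1$ and the point lies in no third piece. Shrink $W$ around it so that $W\subseteq A[s]\cup A[s']$.

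A point of $W\cap\partial A[s]$ lies in $A[s']$. It is not an interior point of $A[s']$, for otherwise $A[s']$ would contain a small piece of $A[s]$. By symmetry, $\partial A[s]$ and $\partial A[s']$ coincide in $W$.

Applying proposition~\ref{turnprop} to the similar copy $A[s]$ of $A$, we find a point of $W\cap\partial A[s]$ with only one address beginning with $s$. Let $w$ be its prefix of length $L$, and shrink $W$ around this point so that $A[s]\cap W\subseteq A[w]$. Then do the same for $s'$ inside the new disk.
\end{proof}

\begin{proof}[Proof of theorem~\ref{circlethm}]
The statement about dimension follows from lemma~\ref{knownlemma}(5). Suppose that $\lambda$ is as in this section and that $\lambda\neq\pm i/\sqrt{M+1}$. We obtain a contradiction by showing that every $\mu$ near $\lambda$ lies in $\M_M$.

Choose $\sigma>0$ such that $|\phi(v)-\phi(v')|<\beta$ whenever $|v-v'|<\sigma$. Fix $r\in(|\lambda|,1)$ and choose $L$ so large that:
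\[
t_L:=2M\sum_{j\geqslant L}jr^{j-1}<\frac{\kappa|\lambda|\sigma}{8\Delta}.
\]
Take $w$, $w'$ and $W$ from lemma~\ref{interfacelemma}. A point of $W\cap\partial A[w]$ has an address beginning with $w$ and an address beginning with $w'$. Let $F$ be the first minus the second, viewed as a power series. Then $F$ or $-F$ is admissible and $F(\lambda)=0$, so $|F'(\lambda)|\geqslant\kappa$.

Apply proposition~\ref{turnprop} to $A[w]$ four times. This gives $\rho>0$ and, for each $\nu\in\{\pm1,\pm i\}$, a point $x_\nu\in A[w]$ such that:
\begin{equation}
\label{halfdisk}
\{y\mid|y-x_\nu|<\rho,\ \langle y-x_\nu,\nu\rangle>0\}\subseteq W\setminus A[w]\subseteq A[w'].
\end{equation}

Let $\mu\neq\lambda$ be close to $\lambda$ and put $\xi=F(\mu)$, so that $|\xi|\geqslant\kappa|\mu-\lambda|/2$. Choose $\nu\in\{\pm1,\pm i\}$ with $\langle\xi,\nu\rangle>|\xi|/2$. Let $k$ be the least integer with $\Delta|\lambda|^k\leqslant|\xi|/2$. For $\mu$ close enough to $\lambda$ we have $k\geqslant L$ and $2|\xi|<\rho$. Extend $w$ to a word $b$ of length $k$ with $x_\nu\in A[b]$. Then $A[b]+\xi$ lies in the half disk \eqref{halfdisk}. By ($\ddagger$), the word $w'$ extends to a word $a$ of length $k$ such that:
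\[
\phi(v)\geqslant2\beta,\quad\text{where}\quad v=\frac{P(\lambda)+\xi}{\lambda^k},\quad P(z)=b(z)-a(z).
\]

The coefficients of $P$ and $F$ agree below degree $L$, so $|(P-F)'|\leqslant t_L$ on $|z|\leqslant r$. Using this and the minimality of $k$:
\[
\Big|\frac{P(\mu)}{\lambda^k}-v\Big|=\frac{|(P-F)(\mu)-(P-F)(\lambda)|}{|\lambda|^k}\leqslant t_L\cdot\frac{2|\xi|}{\kappa}\cdot\frac{2\Delta}{|\lambda||\xi|}<\frac\sigma2.
\]
Also $|v|\leqslant\Delta$, and $(\lambda/\mu)^k\to1$ as $\mu\to\lambda$ because $k=O(\log(1/|\mu-\lambda|))$. So for $\mu$ close enough to $\lambda$, the point $P(\mu)/\mu^k$ is within $\sigma$ of $v$. By lemma~\ref{stablelemma} it equals $Q(\mu)$ for some series $Q$ with coefficients in $E_M$. The series $P(z)-z^kQ(z)$ has coefficients in $E_M$, has constant coefficient $\pm1$, and vanishes at $\mu$. Hence $\mu\in\M_M$.
\end{proof}

\end{document}
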